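# Sparse random maps in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M_n$ be a uniform map with $n$ edges, $f$ faces and genus $g$, where $1\ll s=f+2g\ll n$. Curien, Kortchemski and Marzouk found its limit at scale $\sqrt{n/s}$ when $g=0$ or $f=1$, and conjectured the limit in general. We prove their conjecture for all $(f,g)$. We also find the threshold and the Poisson statistics for kernel vertices of every degree. The main tool is an exponential concentration theorem for patterns in random triangulations of arbitrary genus. Finally, we settle their central limit conjecture for the planar and unicellular models: it holds after a correction of the centring.

## 1. Introduction

Maps are connected, orientable and rooted at a dart (half-edge). Loops and multiple edges are allowed. Let $M_n$ be uniform among maps with $n$ edges, $f=f_n\ge1$ faces and genus $g=g_n$. Put
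$$s=f+2g,\qquad m=s-2,\qquad x=\sqrt{6s/n},$$
and assume
$$s\to\infty,\qquad s/n\to0,\qquad g/s\to\theta\in[0,\tfrac12].\tag{1}$$
The last condition always holds along a subsequence.

The *core* of $M_n$ is obtained by repeatedly deleting leaves. The *kernel* is obtained from the core by suppressing vertices of degree 2. Let $V_j$ be the number of kernel vertices of degree $j+3$, and let $D=\sum_j jV_j$ be the *defect*. The kernel has $3m-D$ edges and $2m-D$ vertices.

### Previous results

Curien, Kortchemski and Marzouk [CKM] treat the two cases $g=0$ and $f=1$. There they prove a Poisson limit and a law of large numbers for $D$, a law of large numbers for the core, and the convergence of $\sqrt{s/n}\,M_n$. They conjecture the limit for general $(f,g)$ at the end of their introduction. (We use the numbering of their December 2021 arXiv version.)

The missing ingredient is the local structure of nearly cubic maps of arbitrary genus. The best results I know of, stated for the dual triangulations, are these.

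* Budzinski and Louf [BL] prove that uniform triangulations converge locally to the planar stochastic hyperbolic triangulations (PSHT) of Curien [Cu], when $\theta<1/2$.
* Budzinski [Bu] proves exponential concentration of pattern counts, and stability of the local limit under defects, in the planar case.
* Lions [Li] extends [BL], for $\theta<1/2$, to triangulations with simple, vertex-disjoint boundaries of total length $o(m)$. In the dual of a kernel, the non-triangular faces need be neither simple nor disjoint.

### The limit spaces

For $\theta<1/2$, let $h\in(0,1/4]$ be the solution of
$$\frac{h}{(1+8h)\sqrt{1-4h}}\log\frac{1+\sqrt{1-4h}}{1-\sqrt{1-4h}}=\frac{1-2\theta}{6}.$$
For $\theta=1/2$, let $h=0$. Put $\lambda=\lambda(\theta)=h(1+8h)^{-3/2}$. This function decreases strictly from $\lambda_c=1/(12\sqrt3)$ to $0$ [BL]. Let $G_\theta$ be the dual of the type-I PSHT with parameter $\lambda$ if $\theta<1/2$, and the 3-regular tree if $\theta=1/2$.

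A *Brownian branch* is the bipointed tree of [CKM], defined as follows. Let $\ell$ be exponential with rate $\sqrt6$. Run two independent Brownian motions with drift $-\sqrt{3/2}$ from $\ell$ until they hit $0$. Concatenate the time reversal of the first with the second. Take the real tree coded by this excursion, marked at its root and at the junction time.

For a rooted map $K$, let $K^+$ be obtained by subdividing the root edge and attaching a pendant edge to the new vertex, on the right. Let $\mathfrak F_\theta$ be $G_\theta^+$ with its edges replaced by independent Brownian branches, pointed at the tip of the pendant edge.

### New results

**Theorem 1 (mesoscopic limit).** *Under (1), the space $\sqrt{s/n}\,M_n$, pointed at its root vertex, converges in law to $\mathfrak F_\theta$ in the local pointed Gromov–Hausdorff topology. The uniformly rooted kernel converges locally in law to $G_\theta$.*

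Define numbers $a_p=a_p(\theta)$ and $\mu_j$ by
$$\sum_{p\ge1}a_pu^{p-1}=\Big((1-u)^2+4\lambda u^3-2\lambda\Big(1+\frac{1+2h}{\sqrt{1+8h}}\Big)u^4\Big)^{-1/2},\qquad \mu_j=\frac{6s\,a_{j+3}}{j+3}\,x^j .\tag{2}$$
We will see that every $a_p$ is positive. Since $a_4=1-2\lambda$, we have $\mu_1=3(1-2\lambda)\sqrt{3s^3/(2n)}$.

**Theorem 2 (kernel and core).** *Assume (1) and fix $j\ge1$.*

1. *If $\mu_j\to c<\infty$, then $V_j$ converges in law to $\mathrm{Poisson}(c)$. If $\mu_j\to\infty$, then $V_j/\mu_j\to1$ in probability. The threshold for the kernel to have a vertex of degree at least $j+3$ is $s\asymp n^{j/(j+2)}$.*
2. *The same two limit laws hold for $D$, with $\mu_1$ in place of $\mu_j$.*
3. *The number $C_n$ of edges of the core satisfies $C_n/\sqrt{ns}\to\sqrt{3/2}$ in probability.*

This corrects two points in [CKM]. Their Remark 2 predicts the thresholds $n^{1-2/(3j)}$, which differ from the true ones for $j\ge2$. Their Theorem 1 has $1-\sqrt3/2$ in the planar case, where we have $2\lambda_c=\sqrt3/18$. Both constants stand for the proportion of loops among the edges of a large planar cubic map, and the derivation of (5) below shows that this proportion is $2\lambda_c$.

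A *pattern* $t$ is a finite connected rooted ribbon graph whose vertices all have degree 3, and in which a nonempty set of darts, the *legs*, is left unmatched. An *occurrence* of $t$ in a map $K$ is an injection of darts that commutes with the rotations around vertices and preserves the edges of $t$. Legs may be matched with each other in $K$. An occurrence is determined by the image of the root.

Let $\rho_K(t)$ be the proportion of darts of $K$ at which $t$ occurs. Let $\nu_\theta(t)$ be the probability that $t$ occurs at the root of $G_\theta$. Let $\mathcal K_d(m,g)$ be the set of maps with minimum degree at least 3, defect $d$, genus $g$ and $m+2-2g$ faces.

**Theorem 3 (exponential concentration).** *Consider any sequence of triples with $m\to\infty$, $2g\le m+1$, $g/m\to\theta\in[0,1/2]$ and $d/m\to0$. Let $K$ be uniform in $\mathcal K_d(m,g)$. For every pattern $t$ and every $\varepsilon>0$,*
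$$\limsup\frac1m\log\mathbb P\big(|\rho_K(t)-\nu_\theta(t)|>\varepsilon\big)<0 .$$

Already for $d=0$, this upgrades the convergence in law of [BL] to an exponential bound. It extends the planar large deviation theorem of [Bu] to all genera.

**Theorem 4 (fluctuations).** *Suppose that $g=0$ for all $n$, or that $f=1$ for all $n$, and that $n^{1/3}\ll s\ll n$. There are deterministic $d_n=\mu_1(1+O(x))$ such that, with $k_n=3m-d_n$, each of*
$$\frac{D-d_n}{\sqrt{\mu_1}},\qquad \frac2{\sqrt n}\Big(C_n-\frac{k_n+\sqrt{k_n^2+8nk_n}}4\Big)$$
*converges in law to $N(0,1)$. If $f=1$, then $d_n=\mu_1\big(1-(\frac25+o(1))x\big)$.*

Conjecture 13 of [CKM] centres $D$ at its first-order value. By Theorem 4, the centring $\mu_1$ is valid when $s=o(n^{3/5})$, and in the unicellular case only then. I do not prove a central limit theorem for general $(f,g)$.

**Method.** Performing linearly many local replacements shows that pattern densities satisfy certain linear relations, outside an event of exponentially small probability. A deterministic argument then shows that these relations, together with a bound on the number of disjoint handles, determine the local limit. This proves Theorem 3 (Section 3). The other theorems are proved in Sections 4–7.

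## 2. Known inputs

Write $\tau(m,g)=|\mathcal K_0(m,g)|$ for the number of cubic maps of genus $g$ with $2m$ vertices, and $T_{m,g}$ for a uniform one. The letters $c,C$ denote positive constants that may change from line to line.

By [BL, Theorem 1] and duality, $T_{m,g}$ converges locally to $G_\theta$ when $g/m\to\theta<1/2$. By [BL, Theorem 3], $m^{-1}\log(\tau(m,g)/m^{2g})$ has a finite limit whenever $g/m$ converges in $[0,1/2]$. By compactness,
$$C^{-m}m^{2g}\le\tau(m,g)\le C^mm^{2g}\qquad(0\le 2g\le m+1).\tag{3}$$
Planar enumeration [Kr] gives
$$\tau(m,0)=O(m^{-5/2}\lambda_c^{-m}),\qquad Z:=\lambda+\sum_{m\ge1}\tau(m,0)\lambda^{m+1}=\frac12-\frac{1+2h}{2\sqrt{1+8h}} .\tag{4}$$

We also use the following consequence of [BL]: for $g/m\to\theta<1/2$,
$$\tau(m-1,g)/\tau(m,g)\to\lambda(\theta).\tag{5}$$
Indeed, delete a loop and its stem, and suppress the resulting vertex of degree 2. This shows that the ratio is the probability that the root face of $T_{m,g}$ has degree 1. In $G_\theta$ that probability is $\lambda$, by the defining formula of the PSHT.

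Since (5) holds along every sequence, it is locally uniform. Given $\varepsilon>0$, there is $\delta>0$ such that, for large $m$, the ratio at $(m',g)$ is within $\varepsilon$ of $\lambda$ whenever $|m'-m|\le\delta m$.

## 3. Proof of Theorem 3

Fix a sequence of pairs $(m,g)$ as in the theorem. A face of a pattern is a *hole* if it contains a leg, and is *internal* otherwise. Let $i(t)$ be the number of internal faces. The *type* of $t$ is the multiset of the numbers of legs in its holes. A *disc pattern* is a planar pattern with one hole. By Euler's formula, a planar pattern satisfies
$$\#\text{vertices}=\#\text{legs}+2\,\#\text{holes}+2i(t)-4.\tag{6}$$

### 3.1 Two exponential estimates

The first estimate uses the switching method, familiar from random regular graphs [Wo].

**Lemma 5.** *Let $t,t'$ be planar patterns of the same type, with $\Delta=i(t')-i(t)\ge0$. For each $\varepsilon>0$ there is $c>0$ such that, for $T=T_{m,g}$ and large $m$,*
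$$\mathbb P\big(|\rho_T(t')-\lambda^\Delta\rho_T(t)|>\varepsilon\big)\le e^{-cm}.$$
*Here $0^0=1$.*

*Proof.* If $\lambda=0$ and $\Delta>0$, then $t'$ has an internal face while $T$ has $o(m)$ faces. So $\rho_T(t')=o(1)$ deterministically.

Now assume that $\lambda>0$ or $\Delta=0$, and allow $\Delta$ to have either sign. By symmetry it suffices to treat the event $\lambda^\Delta\rho_T(t)-\rho_T(t')>\varepsilon$. It is covered by finitely many sets
$$E=\{T:\rho_T(t)\ge a,\ \rho_T(t')\le b\},\qquad 0<b<\lambda^\Delta a .$$

Fix a bijection between the legs of $t$ and those of $t'$ that respects the holes and their cyclic orders. Use it to replace an occurrence of $t$ by $t'$. The map stays connected. The faces that are not internal to the pattern correspond one to one before and after, so the number of faces changes by $\Delta$. By (6), the number of vertices changes by $2\Delta$. Hence the genus is unchanged.

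Let $r=\lfloor\delta m\rfloor$ and $m'=m+r\Delta$, with $\delta$ small. An occurrence meets boundedly many others. So each $T\in E$ has at least $(6am-Cr)^r$ ordered $r$-tuples of vertex-disjoint occurrences of $t$. Replacing all members of such a tuple gives a map of $\mathcal K_0(m',g)$ with $r$ marked occurrences of $t'$, and with at most $6bm+Cr$ occurrences of $t'$ in total.

This operation is injective on unrooted marked maps. Marked maps have no nontrivial automorphisms, so
$$\frac{|E|\,(6am-Cr)^r}{6m}\le\frac{\tau(m',g)\,(6bm+Cr)^r}{6m'} .$$
Given $\varepsilon'>0$, the locally uniform form of (5) gives $\tau(m',g)/\tau(m,g)\le(\lambda^{-\Delta}+\varepsilon')^r$ for small $\delta$ and large $m$. When $\Delta=0$ this bound is trivial. Thus
$$\mathbb P(E)\le2\Big((\lambda^{-\Delta}+\varepsilon')\frac{b+C\delta}{a-C\delta}\Big)^r .$$
The base is less than 1 when $\varepsilon'$ and $\delta$ are small. ∎

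A *cycle* means a simple cycle of the graph, possibly of length 1 or 2. Let $\eta(T)$ be the largest number of vertex-disjoint cycles of $T$ whose union does not disconnect the surface. The next proof removes many handles at once, so that the error $C^m$ in (3) becomes negligible. Lions [Li] uses this idea to prove local planarity.

**Lemma 6.** *For all $r\ge 1$, $\ \mathbb P(\eta(T_{m,g})\ge r)\le C^m/r!$.*

*Proof.* We may assume $r\le g$. Take an ordered family of $r$ such cycles, each with an orientation and a starting vertex. At each vertex of a cycle, the third dart points left or right. Both directions occur, since otherwise the cycle would bound a face.

Cut along the cycles, cap the new boundaries with faces, and suppress the vertices of degree 2. Each cycle is replaced by one cycle through its left vertices and one through its right vertices. The result belongs to $\mathcal K_0(m,g-r)$.

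To recover the original map and family, it suffices to know the first left dart and the first right dart of each cycle, and the $r$ words that record the lefts and rights. These words have total length at most $2m$. Each family has $r!$ orderings, so
$$r!\,\#\{T:\eta(T)\ge r\}\le\tau(m,g-r)(6m)^{2r}C^m .$$
Now apply (3). ∎

### 3.2 Rigidity

Consider a deterministic sequence of maps $T\in\mathcal K_0(m,g)$, defined along a subsequence of our pairs. Call it *regular* if

* **(a)** $\rho_T(t')-\lambda^\Delta\rho_T(t)\to0$ for all $t,t'$ as in Lemma 5;
* **(b)** $\eta(T)=o(m)$.

A cycle is *$Q$-bad* if it bounds no closed disc of the surface that contains at most $Q$ vertices.

**Lemma 7.** *Along a regular sequence, for every $L$,*
$$\lim_{Q\to\infty}\limsup\frac1m\#\{Q\text{-bad cycles of length at most }L\}=0 .$$

*Proof.* Let $Q\ge L$. A cycle of length at most $L$ meets $O_L(1)$ other such cycles. So it suffices to bound the size $q\ge1$ of a vertex-disjoint family of $Q$-bad cycles of length at most $L$.

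Cut the surface along this family. The resulting pieces contain at most $4m$ vertices in total, counting boundary vertices. Let $\Gamma$ be the connected multigraph whose nodes are the pieces and whose edges are the $q$ cycles. Write $\eta=\eta(T)$.

*Step 1: most pieces are annuli.* Fix a spanning tree of $\Gamma$. The cycles outside this tree do not disconnect the surface, so there are at most $\eta$ of them. Call the pieces incident to them *special*. There are at most $2\eta$ special pieces.

Two-colour the spanning tree properly. Non-special pieces of one colour are disjoint embedded subsurfaces. If such a piece has positive genus, it contains a cycle of $T$ that has odd intersection number with some closed curve in the same piece. Cycles chosen in this way, one per piece, are disjoint and independent in homology mod 2. Hence their union does not disconnect the surface. So at most $2\eta$ non-special pieces have positive genus.

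A leaf of $\Gamma$ of genus 0 is a disc, and so has more than $Q$ vertices. Thus $\Gamma$ has $O(\eta+m/Q)$ leaves. Since $\sum(\deg-2)\le2\eta$, the nodes of degree at least 3 also have total degree $O(\eta+m/Q)$.

Therefore the pieces other than non-special annuli have total degree $O(\eta+m/Q)$. It follows that there are $q-O(\eta+m/Q)$ non-special annuli, and that they form $O(\eta+m/Q)$ paths in $\Gamma$.

*Step 2: long chains of annuli are rare.* Fix $J\ge1$. A *run* is a string of $J$ consecutive annuli on one of these paths. There are at least $q-O(J(\eta+m/Q))$ runs. Each piece lies in at most $J$ runs, so at most $4m/J$ runs contain more than $J^2$ vertices.

The union of a run is an embedded closed annulus. Its vertices and edges form an occurrence of a planar pattern, whose legs are the outward darts on the two boundary cycles. Each boundary has between 1 and $L$ legs, since a bad cycle does not bound a face. The pattern has at least $J$ internal faces. Root it at a leg. Distinct runs give distinct occurrences.

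Let $t$ be a planar pattern of type $\{p,p'\}$. A single cycle with $p$ legs on one side and $p'$ on the other has the same type and no internal face. So (a) gives
$$\limsup\rho_T(t)\le\lambda_c^{i(t)}.$$

For $p,p'\le L$, the number of such patterns that have $i$ internal faces and are rooted at a leg is $O_L(i^{-3/2}\lambda_c^{-i})$. To see this, close both holes with fixed disc patterns. This gives a planar cubic map with $i+O_L(1)$ faces, from which $t$ is recovered using the root and one further dart. The bound then follows from (4).

Only finitely many patterns have at most $J^2$ vertices. Summing over them and using (b), we get
$$\limsup\frac qm\le\frac{CJ}{Q}+\frac4J+C_L\sum_{i\ge J}i^{-3/2}.$$
Let $Q\to\infty$, and then $J\to\infty$. ∎

The next proof uses peeling equations in the spirit of [Cu, BL, Bu], revealing one edge at a time as in Budd [Bd].

**Proposition 8.** *All regular sequences, rooted at a uniform dart, have the same local limit in law. In this limit, a tree pattern with $p\ge3$ legs occurs at the root with probability $a_p>0$, given by (2).*

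*Proof.* Degrees are bounded, so subsequential limits exist. Let $G$ be one. It is an infinite connected cubic map. Write $\nu(t)$ for the probability that $t$ occurs at its root. Bounding a disc with at most $Q$ vertices is a local property of a cycle. So Lemma 7 shows that, almost surely, every cycle of $G$ bounds a finite disc. It does so on one side only, because $G$ is infinite.

Suppose that a disc pattern $t$ with $p$ legs occurs at the root, and choose one of its legs. There are two cases.

* The leg leads to a vertex outside $t$. Adding that vertex gives a disc pattern with $p+1$ legs and the same internal faces.
* The leg is matched to another leg of $t$. The new edge splits the hole into two faces, which lie on opposite sides of a cycle through this edge. One side is a finite disc of $G$. If that side contains $j$ legs, then adding the edge and the contents of the disc gives a disc pattern with $p-2-j$ legs. We have $p-2-j\ge1$, because $G$ is infinite.

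By (a), all tree patterns with $p\ge3$ legs have the same probability. For now, let $a_p$ denote this probability. Clearly $a_3=1$; set $a_1=a_2=1$. Some tree with $p$ legs always occurs at the root, so $a_p>0$. For every disc pattern with $p$ legs,
$$\nu(t)=a_p\lambda^{i(t)}.\tag{7}$$
For $p\ge3$ this follows from (a). For $p\le2$ only the first case above is possible, which reduces (7) to $p=3$.

A *filling* of a face containing $j$ legs is a finite planar way to add cubic vertices and edges inside it, so that no leg remains and the graph stays connected. Give it weight $\lambda^e$, where $e$ is the number of resulting faces. Let $w_j$ be the total weight of all fillings. Then $w_0=\lambda$, and $w_j$ depends only on $j$ and $\lambda$. The two cases and (7) give
$$a_p=a_{p+1}+2\sum_{j=0}^{p-3}w_j\,a_{p-2-j}\qquad(p\ge1).\tag{8}$$
So the $w_j$ are finite, and $\lambda$ determines all the $a_p$.

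Now explore $G$ from its root vertex by repeating the step above, always choosing an oldest leg. This exhausts $G$. The event that the exploration reaches a given attainable pattern $t$ is exactly the event that $t$ occurs at the root. Hence (7) and (8) determine the law of $G$.

It remains to compute $a_p$. Put $W=\sum_jw_ju^j$. By (8),
$$\sum_{p\ge1}a_pu^{p-1}=(1-u+2u^3W)^{-1}.$$
Revealing one leg of a filling gives Tutte's equation
$$w_j=w_{j+1}+\sum_{j'+j''=j-2}w_{j'}w_{j''}\qquad(j\ge1).$$
A filling with two legs is a single edge, or a planar cubic map with its root edge cut open. So $w_1=w_2=\lambda Z$. Completing the square in Tutte's equation gives
$$(1-u+2u^3W)^2=(1-u)^2+4\lambda u^3-4\lambda(1-Z)u^4 .$$
With (4), this is (2). ∎

### 3.3 Conclusion

*The case $d=0$.* Conditions (a) and (b) amount to countably many inequalities, each required to hold eventually. By Lemmas 5 and 6, each one fails with exponentially small probability. Suppose that sets $E\subset\mathcal K_0(m,g)$ have probability $e^{-o(m)}$ along a subsequence. Then $E$ eventually contains a map satisfying any given finite list of these inequalities. A diagonal choice produces a regular sequence with $T\in E$.

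Taking $E=\mathcal K_0(m,g)$ shows that regular sequences exist. Let $\nu$ be their common limit. The sets $E=\{|\rho_T(t)-\nu(t)|>\varepsilon\}$ contain no regular sequence, by Proposition 8. So their probabilities decay exponentially.

In particular, $T_{m,g}$ converges locally to $\nu$. For $\theta<1/2$, [BL] identifies $\nu$ as $\nu_\theta$. For $\theta=1/2$, all the $a_p$ equal 1, so the limit is the 3-regular tree.

*The case $d=o(m)$.* We use the contraction operation of [CKM]. A vertex of degree $j+3$ can be expanded into a cubic plane tree with $j$ edges in $\mathrm{Cat}(j+1)\le4^j$ ways. For $d\le2m-2$, every map in $\mathcal K_0(m,g)$ contains a forest of $d$ non-root edges. Contracting this forest gives a map in $\mathcal K_d(m,g)$. Hence
$$|\mathcal K_d(m,g)|\ge4^{-d}\tau(m,g).$$

Conversely, each $K\in\mathcal K_d(m,g)$ is obtained from some cubic map $T$ by contracting $d$ edges, and $|\rho_K(t)-\rho_T(t)|=O_t(d/m)$. So, for large $m$,
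$$\mathbb P\big(|\rho_K(t)-\nu_\theta(t)|>\varepsilon\big)\le4^d\binom{3m}d\,\mathbb P\big(|\rho_{T_{m,g}}(t)-\nu_\theta(t)|>\varepsilon/2\big).$$
The prefactor is $e^{o(m)}$. This proves Theorem 3. ∎

## 4. From kernels to maps

A *branch* is a path of $\ell\ge1$ edges, its *spine*, with a rooted plane tree in the corner following each of its $2\ell$ darts. A map is obtained from its kernel by substituting a branch for each edge.

Let $z$ mark edges and put $\xi=\sqrt{1-4z}$. Plane trees have generating function $2/(1+\xi)$. A spine edge with its two trees therefore has generating function $(1-\xi)/(1+\xi)$, and branches have generating function
$$y=\frac{1-\xi}{2\xi}=\frac{2z}{\xi(1+\xi)}=\frac12\sum_{j\ge1}\binom{2j}jz^j .$$

Put $\Psi(k)=[z^n]y^k$. Root the kernel of $M_n$ at a uniform dart. For each rooted kernel $K$ with $k$ edges, $f$ faces and genus $g$,
$$\mathbb P(\text{the kernel is }K)\ \propto\ \Psi(k)/(2k).\tag{9}$$
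In particular, the kernel is uniform in $\mathcal K_D(m,g)$ given $D$.

A *Boltzmann* branch or tree has probability proportional to $z^{\#\text{edges}}$. Let $X$ be the number of edges of a Boltzmann branch, and let $S_l$ be a sum of $l$ independent copies of $X$. Given the kernel, the branches of $M_n$ are independent Boltzmann branches conditioned on $S_k=n$. We choose $z=z_k$ so that
$$\mathbb EX=\frac{1+\xi}{2\xi^2}=\frac nk .\tag{10}$$
When $k=o(n)$, this gives $\xi\sim\sqrt{k/(2n)}$ and $1/y\sim\sqrt{2k/n}$.

**Lemma 9.** *Suppose that $k\to\infty$, $k/n\to0$ and $l\to\infty$. Then*
$$\sup_{j\in\mathbb Z}\Big|\sqrt{\pi l}\,\xi^{-2}\,\mathbb P(S_l=j)-e^{-\xi^4(j-l\,\mathbb EX)^2/l}\Big|\to0.\tag{11}$$
*For each fixed $j$,*
$$\Psi(k-j)/\Psi(k)\sim(2k/n)^{j/2}.\tag{12}$$
*Moreover, under (1) and for large $n$,*
$$\Psi(k-1)\le2x\,\Psi(k)\quad\text{for all }1\le k\le3m.\tag{13}$$

*Proof.* The probability $\mathbb P(X=j)$ is proportional to $\binom{2j}j4^{-j}(1-\xi^2)^j$. So $\xi^2X$ converges, with all its moments, to the Gamma$(1/2)$ law, whose variance is $1/2$. Lyapunov's theorem gives the central limit theorem for $S_l$.

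For $|v|\le\pi$, put $\xi_v=\sqrt{1-4ze^{iv}}$. Then $\operatorname{Re}\xi_v\ge\xi$, and the second formula for $y$ gives
$$|\mathbb Ee^{ivX}|\le\frac{\xi}{|\xi_v|}=\big(1+8z(1-\cos v)\xi^{-4}\big)^{-1/4}.$$
Set $v=\xi^2w/\sqrt l$. For $l\ge4$, the $l$-th power of this bound is at most $(1+cw^2/l)^{-l/4}\le(1+cw^2/4)^{-1}$. Fourier inversion and dominated convergence give (11).

Since $\Psi(l)=y^lz^{-n}\mathbb P(S_l=n)$, (12) follows.

It suffices to check (13) along sequences on which $k\to\infty$ or $k$ is constant. The first case follows from (12). For constant $k\ge1$ we have $\Psi(k)\sim2^{-k}4^nn^{k/2-1}/\Gamma(k/2)$, and $\Psi(0)=0$. So the ratio is $O(n^{-1/2})=o(x)$. ∎

## 5. Proof of Theorem 2

Fix $j,r\ge1$ and a tree pattern $t$ with $j+3$ legs, rooted at a leg. It has $j$ edges. Let $Y$ be the number of ordered $r$-tuples of vertex-disjoint occurrences of $t$ in the kernel.

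Contract the occurrences in such a tuple. This is a bijection onto unrooted kernels with $r$ ordered marked darts at distinct vertices of degree $j+3$. It preserves $f$ and $g$, and removes $jr$ edges. A marked kernel with $k$ edges has exactly $2k$ rootings, so by (9) its weight is proportional to $\Psi(k)$. With $k=3m-D$, we obtain the exact identity
$$(j+3)^r\,\mathbb E\big[V_j(V_j-1)\cdots(V_j-r+1)\big]=\mathbb E\Big[Y\,\frac{\Psi(k-jr)}{\Psi(k)}\Big].\tag{14}$$
The integrand is read as $0$ when $Y=0$. By (13), it is at most $(6s)^r(2x)^{jr}$.

Taking $r=1$ and summing over $j$ gives
$$\mathbb ED=O(sx),\qquad \mathbb E\sum_{i\ge j}iV_i=O_j(sx^j).\tag{15}$$
So $D/s\to0$ in probability. Conditioning on $D$ and applying Theorem 3, we see that all pattern densities of the kernel converge in probability to $\nu_\theta$. This proves the local convergence of the kernel in Theorem 1.

Only $O(s^{r-1})$ tuples of occurrences fail to be disjoint. Hence $Y/(6s)^r\to a_{j+3}^r$ in probability. By (12), $\Psi(k-jr)/(x^{jr}\Psi(k))\to1$ in probability. Bounded convergence in (14) gives
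$$\mathbb E\big[V_j(V_j-1)\cdots(V_j-r+1)\big]\sim\mu_j^r .$$
The method of moments gives the Poisson limit, and Chebyshev's inequality gives the law of large numbers. Since $\mu_j\asymp s^{1+j/2}n^{-j/2}$, these facts and (15) locate the threshold. This proves part 1.

Part 2 follows, because $\mathbb E(D-V_1)=O(x\mu_1)$ by (15).

For part 3, condition on $k\sim3s$. The spine length of a Boltzmann branch is geometric, with mean $(1+\xi)/(2\xi)$. By (11), the law of any $\lceil k/2\rceil$ of the branches has bounded density with respect to the law of independent Boltzmann branches. Apply Chebyshev's inequality to each half. This gives $C_n\sim k/(2\xi)\sim\sqrt{3ns/2}$ in probability. ∎

## 6. Proof of Theorem 1

By (15), it suffices to work conditionally on $D=d$, for an arbitrary deterministic sequence $d=o(s)$. Put $k=3m-d$ and $\epsilon=\sqrt{s/n}$. Then $\xi\sim\sqrt{3/2}\,\epsilon$.

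*The root.* We view maps as rooted at a corner. Take $K\in\mathcal K_d(m,g)$ and substitute branches for the $k+2$ edges of $K^+$. The tip then carries one plane tree. Attach a second plane tree there, and root the map at the corner between the two.

This construction is injective: one recovers $K^+$ by repeatedly deleting leaves other than the root vertex, and then suppressing vertices of degree 2. Call the maps obtained in this way *generic*.

There are $|\mathcal K_d(m,g)|\,(n/k)\,\Psi(k)$ maps with $n$ edges and defect $d$. Let $X_0$ be the size of an independent Boltzmann plane tree. It is tight, since the tree converges to a critical geometric Galton–Watson tree. By (10) and (11), the proportion of generic maps is
$$\frac kn\,y^2\,\frac2{1+\xi}\cdot\frac{\mathbb P(S_{k+2}+X_0=n)}{\mathbb P(S_k=n)}\longrightarrow1 .$$

We may therefore replace $M_n$ by a uniform generic map. Then $K$ is uniform in $\mathcal K_d(m,g)$ and independent of the branches and the extra tree. By Theorem 3, it converges locally to $G_\theta$.

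Consider the extra tree together with any fixed number $j$ of the branches, and let $b$ be their total size. With respect to independent Boltzmann objects, their law has density
$$\mathbb P(S_{k+2-j}=n-b)\big/\mathbb P(S_{k+2}+X_0=n).$$
Under the independent law, $\xi^2b$ is tight. By (11), the density tends to 1 in probability. So the total variation distance between the two laws tends to 0.

*One branch.* We have $\mathbb P(\ell>l)=\big(\frac{1-\xi}{1+\xi}\big)^l$. So $\epsilon\ell$ converges to an exponential variable of rate $\sqrt6$.

Given $\ell$, the two sides of a Boltzmann branch are independent. Up to a shift by one spine edge, the contour of each side is a $\pm1$ random walk with mean step $-\xi$, started at $\ell$ and stopped at $0$. Rescale space by $\epsilon$ and time by $\epsilon^2$. By Donsker's theorem, these walks and their hitting times converge to the stopped Brownian motions of Section 1. Uniform convergence of contour functions implies marked Gromov–Hausdorff convergence of the trees they code. So the rescaled branch converges to a Brownian branch.

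*Gluing.* Let $U_R$ be the part of the map formed by the extra tree and by the branches of those edges of $K^+$ that have an endpoint at distance less than $R$ from the tip. Gluing finitely many spaces at marked points is continuous. Hence, for fixed $R$, the space $\epsilon U_R$ converges to the corresponding part of $\mathfrak F_\theta$, jointly with its spine lengths.

A path from the root that leaves $U_R$ must cover the spines along a self-avoiding path of $R$ edges from the tip. In $G_\theta^+$ there are at most $3^R$ such paths. A sum of $R$ independent exponential variables of rate $\sqrt6$ is at most $A$ with probability at most $(\sqrt6A)^R/R!$.

So the probability that the rescaled ball of radius $A$ leaves $U_R$ has upper limit at most $(3\sqrt6A)^R/R!$. The same bound holds in $\mathfrak F_\theta$. Outside this event, the ball of radius $A/2$ is isometric to the corresponding ball of $\epsilon U_R$. Letting $R\to\infty$ proves the theorem. ∎

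## 7. Proof of Theorem 4

Put $\kappa_d=|\mathcal K_d(m,g)|/(6m-2d)$ and $b=\frac32(1-2\lambda)$, so that $\mu_1=bsx$. By (9), $\mathbb P(D=d)$ is proportional to $\kappa_d\Psi(3m-d)$.

**Lemma 10.** *In each of the two models there is a real-analytic function $\omega$ near $0$, with $\omega(0)=\omega'(0)=0$, such that for $d\to\infty$ and $d=o(m)$,*
$$\kappa_d\sim\kappa_0\,\frac{(bm)^d}{d!}\,e^{m\omega(d/m)} .$$
*In the unicellular model, $\omega''(0)=-3/5$.*

*Proof.* We start with a standard saddle-point estimate (compare [FS, Chapter VIII]). Suppose that $F_v(u)=\exp(vU(u)+O(|u|))$ uniformly on a fixed complex disc. Here $U$ is analytic with real coefficients, $U(0)=0$ and $\beta=U'(0)>0$. For $d\to\infty$ with $d=o(v)$, choose $r\to0$ such that $rU'(r)=d/v$. The power series of $U$ gives
$$\operatorname{Re}U(re^{i\phi})-U(r)\le-cr\phi^2\qquad(|\phi|\le\pi).$$
Cauchy's formula and Laplace's method then give $[u^d]F_v\sim e^{vU(r)}r^{-d}/\sqrt{2\pi d}$. By Stirling's formula, this reads
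$$[u^d]F_v\sim\frac{(\beta v)^d}{d!}\,e^{v\omega_U(d/v)},\qquad \omega_U(a)=\frac{U''(0)}{2\beta^2}a^2+O(a^3),\tag{16}$$
with $\omega_U$ analytic near $0$.

*Planar model.* Let $F(w)$ count unrooted planar kernels, with weight $w$ per face, $u^{j-3}$ per vertex of degree $j$, and a factor $1/|\mathrm{Aut}|$. Put $P(X)=X^2/(1-uX)$. The classical enumeration of planar maps by degrees ([BIZ]; it also follows from the mobiles of [BDG]) states that $F''(w)=\log(R/w)$. Here $R$ and $S$ are the power series in $w$ without constant term that satisfy
$$S=[\zeta^0]P(\zeta+S+R/\zeta),\qquad R=w+[\zeta^{-1}]P(\zeta+S+R/\zeta).$$
Eliminate $S$ and write the second equation as $R=w\varphi_u(R)$. Since $f=m+2$, Lagrange inversion gives
$$\sum_d\kappa_du^d=\frac{[R^m]\varphi_u(R)^m}{m(m+1)(m+2)} .$$

At $u=0$ we have $S=(1-\sqrt{1-8R})/2$ and $\varphi_0(R)=(1-8R)^{-1/2}$. By the implicit function theorem, $\varphi_u(R)$ is jointly analytic for $|R|\le1/10$ and small $|u|$. The function $\varphi_0(R)/R$ has a nondegenerate saddle at $R=1/12$, and this is the unique maximum of its modulus on the circle $|R|=1/12$.

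Integrate over the circle through the perturbed saddle. Uniformly for small complex $u$, this gives
$$\sum_d(\kappa_d/\kappa_0)u^d=B(u)\,e^{mU(u)}(1+o(1)),$$
where $B$ and $U$ are analytic, $B$ does not vanish, and $U(0)=0$. The left side has real coefficients and equals 1 at $u=0$. So $U$ has real coefficients, and by the Schwarz lemma the left side is $\exp(mU(u)+O(|u|))$.

Contracting one edge gives $4\kappa_1=6m\kappa_0(a_4+o(1))$. Hence $U'(0)=b$, and (16) proves the claim.

*Unicellular model.* Put $k=3m-d$, $v=2m-d$ and $N=2k$. Then $N!\,\kappa_d$ counts the pairs $(\sigma,\alpha)$ of permutations of $N$ points such that $\sigma$ has $v$ cycles, all of length at least 3, $\alpha$ is a fixed-point-free involution, and $\sigma\alpha$ is an $N$-cycle.

Fix $\sigma$. By Frobenius' character formula, the proportion of involutions $\alpha$ that work is
$$\frac1N\sum_{r=0}^{N-1}\frac{(-1)^r\chi_r(\sigma)\chi_r(\alpha)}{\binom{N-1}r}.$$
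The hook characters $\chi_r$ are given by
$$\sum_r\chi_r(\pi)X^r=\frac1{1+X}\prod_{\text{cycles }\gamma\text{ of }\pi}\big(1-(-X)^{|\gamma|}\big).$$
Since $m=2g-1$ is odd, the terms $r$ and $N-1-r$ are equal. The term $r=0$ equals 1.

For $1\le r<N/2$, let $E=-a\log a-(1-a)\log(1-a)$ with $a=r/N$. Using $v\le N/3$, we have
$$|\chi_r(\alpha)|=\binom{k-1}{\lfloor r/2\rfloor}\le e^{NE/2},\qquad|\chi_r(\sigma)|\le\sum_{i\le r/3}\binom vi\le e^{NE/3},\qquad\binom{N-1}r\ge\frac{c\,e^{NE}}{\sqrt r}.$$
So the $r$-th term is $O(\sqrt r\,(r/N)^{r/6})$, and these terms sum to $o(1)$. The proportion is therefore $(1+o(1))/k$, uniformly in $\sigma$. Counting the permutations $\sigma$ gives
$$\kappa_d\sim\frac{(2k-1)!!}{k\,v!\,3^v}\,[u^d]\Big(\sum_{j\ge0}\frac{3u^j}{j+3}\Big)^v .$$

Apply (16), with $\beta=3/4$ and $U''(0)/(2\beta^2)=17/30$, and then Stirling's formula. This gives the claimed form with $b=3/2$. The factors $(2k-1)!!$, $1/v!$, $v^d$ and $e^{v\omega_U(d/v)}$ contribute to the coefficient of $d^2/m$ in the exponent, in that order,
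$$\frac16-\frac14-\frac12+\frac{17}{60}=-\frac3{10}.$$
So $\omega''(0)=-3/5$. ∎

*Proof of Theorem 4.* Here $\mu_1\to\infty$. By Theorem 2, $D$ lies in $I=[\mu_1/2,2\mu_1]$ with probability tending to 1.

For real $k$, define $z_k$ by (10), and put $y_k=y(z_k)$ and $H(k)=k\log y_k-n\log z_k$. Equation (10) gives $H'(k)=\log y_k$. It also shows that $1/y_k$ is an analytic function of $x_k=\sqrt{2k/n}$, with
$$1/y_k=x_k\big(1+\tfrac34x_k+O(x_k^2)\big).$$
By (11), $\Psi(k)\sim e^{H(k)}\xi^2/\sqrt{\pi k}$. For $k=3m-d$ with $d\in I$, the factor $\xi^2/\sqrt{\pi k}$ is asymptotically independent of $d$.

Combining this with Lemma 10, we get, uniformly on $I$,
$$\mathbb P(D=d)\sim c_n\,d^{-1/2}e^{\Theta(d)},\qquad\Theta(d)=d\log\frac{ebm}d+m\,\omega(d/m)+H(3m-d),$$
for some normalising constant $c_n$. Note that $1/s=o(x)$. So on $I$,
$$\Theta'(d)=\log\frac{bm}{d\,y_{3m-d}}+\omega'(d/m)=\log\frac{\mu_1}d+O(x),\qquad\Theta''(d)=-\frac1d+O\Big(\frac1m\Big).$$

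Thus $\Theta'$ has a unique zero $d_n=\mu_1(1+O(x))$ in $I$. The difference $\Theta(d)-\Theta(d_n)$ is at most $-c(d-d_n)^2/\mu_1$ on $I$. It equals $-(d-d_n)^2/(2\mu_1)+o(1)$ when $d-d_n=O(\sqrt{\mu_1})$. Summing over $d$ proves the central limit theorem for $D$.

Substituting $d_n/m\sim bx$ into $\Theta'(d_n)=0$ gives
$$\frac{d_n}{\mu_1}=1+\Big(b\,\omega''(0)+\frac34-\frac b6+o(1)\Big)x .$$
In the unicellular model, the constant is $-\frac9{10}+\frac34-\frac14=-\frac25$.

Finally, put $\gamma(k)=(k+\sqrt{k^2+8nk})/4$. By [CKM, Proposition 6 and Corollary 9], conditionally on a kernel with $k$ edges, where $1\ll k\ll n$, the variable $2(C_n-\gamma(k))/\sqrt n$ converges in law to $N(0,1)$. For $k\sim3s$ we have $\gamma'(k)=O(\sqrt{n/s})$. Hence
$$\gamma(3m-D)-\gamma(k_n)=O_{\mathbb P}\big(\sqrt{n\mu_1/s}\big)=o_{\mathbb P}(\sqrt n).$$
This proves the central limit theorem for $C_n$. ∎
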